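\documentclass[10pt]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[small]{titlesec}
\usepackage[small,it]{caption}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ugr}{\overline{\mathrm{gr}}}
\newcommand{\inn}{\mathsf{i}}
\newcommand{\out}{\mathsf{o}}

\titleformat{\section}{\large\scshape}{\thesection.}{1em}{}

\title{\scshape Pattern-Avoiding Involutions: The Last Two Growth Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the involutions avoiding $1324$ and the involutions avoiding $4231$ both have growth rate $\sqrt{\mu}$, where $\mu$ is the growth rate of the $1324$-avoiding permutations. The first equality was conjectured by Bean, Guttmann, and Pantone, while the second goes against the numerical estimates. The same method raises the best known lower bound on $\mu$ from $10.412$ to $11.2$.
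\end{abstract}

\section{Introduction}

An involution is determined by half of its plot, so one might expect the number of involutions avoiding a pattern to be roughly the square root of the number of permutations avoiding it. This is false in general. We show that it is true, at the exponential scale, for the two patterns of length $4$ whose involutions have not been counted. First we fix notation.

We identify a permutation $\pi$ with its set of \emph{entries} $(i,\pi(i))$. It \emph{contains} $\beta$ if some of its entries are in the same relative order as those of $\beta$, and \emph{avoids} $\beta$ otherwise. The sets of $\beta$-avoiding permutations and involutions are written $\Av(\beta)$ and $\Av^I(\beta)$, and a subscript $n$ selects the members of length $n$. The \emph{sum} $\sigma\oplus\tau$ places $\tau$ above and to the right of $\sigma$, and the \emph{skew sum} $\sigma\ominus\tau$ places it below and to the right. A nonempty permutation is \emph{sum} (or \emph{skew}) \emph{indecomposable} if it is not a sum (or skew sum) of two nonempty permutations.

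Simion and Schmidt~\cite{SS} counted the involutions avoiding each pattern of length $3$. Patterns of length $4$ give eight different counting sequences, a classification completed by Jaggard~\cite{Jaggard}. Six of them are known. The set $\Av^I(1234)$ is counted by the Motzkin numbers (see Regev~\cite{Regev}), and $\Av^I(2413)$ was counted by Brignall, Huczynska, and Vatter~\cite{BHV}. B\'ona, Homberger, Pantone, and Vatter~\cite{BHPV} settled $1342$ and $2341$, and recently Bean, Guttmann, and Pantone~\cite{BGP} settled $2431$ and $3421$. Table~\ref{table-rates} lists the resulting growth rates, together with the two obtained here.

\begin{table}[ht]
\[
\begin{array}{lcccccccc}
\hline
\beta&2431&2341&1342&3421&1234&2413&1324&4231\\ \hline
\text{growth rate}&2.530&2.540&2.618&2.659&3&3.146&\sqrt\mu&\sqrt\mu\\
\text{source}&\text{\cite{BGP}}&\text{\cite{BHPV}}&\text{\cite{BHPV}}&\text{\cite{BGP}}&\text{\cite{Regev}}&\text{\cite{BHV}}&\text{Section~\ref{sec-1324}}&\text{Section~\ref{sec-4231}}\\ \hline
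\end{array}
\]
\caption{The growth rates of $\Av^I(\beta)$ for $|\beta|=4$, to three decimal places. Here $\mu$ is the growth rate of $\Av(1324)$, and $3.346<\sqrt\mu<3.629$.}
\label{table-rates}
\end{table}

Section~\ref{sec-rates} states our results and compares them with the earlier bounds. Section~\ref{sec-arcs} introduces our main tool, marked staircases, and Section~\ref{sec-marked} bounds their number. We apply that bound to the two sets of involutions in Sections~\ref{sec-1324} and~\ref{sec-4231}, and to $\Av(1324)$ itself in Section~\ref{sec-lower}.

\section{Growth Rates and the Last Two Columns of Table~\ref{table-rates}}
\label{sec-rates}

The \emph{upper growth rate} of a set $X$ of permutations is $\ugr(X)=\limsup|X_n|^{1/n}$. If the limit exists, we call it the \emph{proper growth rate} and write $\gr(X)$. Arratia~\cite{Arratia} showed that $|\Av_n(\beta)|$ is supermultiplicative, and Marcus and Tardos~\cite{MT} showed that it is exponentially bounded. Thus $\mu=\gr(\Av(1324))$ exists and is the supremum of $|\Av_n(1324)|^{1/n}$. Since $4231$ is the reverse of $1324$,
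\begin{equation}\label{eq-fekete}
|\Av_n(4231)|=|\Av_n(1324)|\le\mu^n .
\end{equation}
Reversal does not preserve involutions, and $\Av^I(1324)$ and $\Av^I(4231)$ have different counting sequences.

The value of $\mu$ is unknown. Bevan, Brignall, Elvey Price, and Pantone~\cite{BBEP} proved that $10.271\le\mu\le13.5$. Recent preprints improve this to $\mu\ge10.412263$ (Norton~\cite{Norton}) and $\mu\le13.167248$ (Brignall~\cite{Brignall}). Conway, Guttmann, and Zinn-Justin~\cite{CGZ} estimate that $\mu=11.600\pm0.003$.

For involutions, B\'ona, Homberger, Pantone, and Vatter~\cite{BHPV} proved that
\[
\sqrt\mu\le\ugr(\Av^I(1324))<4.84 .
\]
Bean, Guttmann, and Pantone~\cite[Conjecture 3]{BGP} conjectured that the lower bound is the truth, and noted that even the existence of a proper growth rate was open. (Square-root relations of this kind were suggested earlier by Lugo~\cite{Lugo}.) For $\Av^I(4231)$ they estimated a growth rate of $3.477$, against $3.40$ for $\Av^I(1324)$. We show that the two rates are equal.

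\begin{theorem}\label{thm-main}
The sets $\Av^I(1324)$ and $\Av^I(4231)$ have proper growth rates, and
\[
\gr(\Av^I(1324))=\gr(\Av^I(4231))=\sqrt{\gr(\Av(1324))}.
\]
Moreover, $|\Av^I_n(1324)|\le n^2\mu^{n/2}$ and $|\Av^I_n(4231)|\le\mu^{n/2}$ for all $n\ge1$.
\end{theorem}

Since $3.477^2>12$, the numerical estimates $3.477$ and $11.600$ cannot both be right.

The proof builds many pattern-avoiding permutations out of much less constrained objects. Counting some of those objects directly gives our second result.

\begin{theorem}\label{thm-lower}
We have $\gr(\Av(1324))>11.2$.
\end{theorem}

With Brignall's bound, these theorems place both involution growth rates between $3.346$ and $3.629$. In particular, both sets eventually outnumber $\Av^I(2413)$, and the order of all eight growth rates is as shown in Table~\ref{table-rates}. The proofs of the two theorems need no computer, and use no earlier results other than the existence of $\mu$ and~\eqref{eq-fekete}.

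\section{Arc Diagrams and Staircases}
\label{sec-arcs}

The \emph{diagram} of an involution $\pi$ has an \emph{arc} $a$ with left end $a^-=i$ and right end $a^+=\pi(i)$ for each $i\le\pi(i)$. Fixed points give loops. The arc $a$ \emph{covers} the arc $c$ if $a^-<c^-\le c^+<a^+$, and two arcs are \emph{nested} if one covers the other. We need the two configurations illustrated in Figure~\ref{fig-configs}.
\begin{itemize}
\item A \emph{fork} is an arc $a$ covering two arcs $c$ and $d$ which are not nested. We may name them so that $c^-<d^-$ and $c^+<d^+$.
\item A \emph{tangle} is an arc $a$ covering an arc $c$, and an arc $b$ covering an arc $d$, such that $b^-<c^+<d^-<a^+$. We allow $a=b$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6]
\draw[gray] (.5,0)--(6.5,0);
\foreach \p/\q in {1/6,2/4,3/5} \draw[thick] (\p,0) to[out=70,in=110] (\q,0);
\foreach \p/\lab in {1/a^-,2/c^-,3/d^-,4/c^+,5/d^+,6/a^+}
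 {\fill (\p,0) circle (.09); \node[below] at (\p,0) {\small$\lab$};}
\begin{scope}[shift={(9,0)}]
\draw[gray] (.5,0)--(8.5,0);
\foreach \p/\q in {1/6,2/4,3/8,5/7} \draw[thick] (\p,0) to[out=70,in=110] (\q,0);
\foreach \p/\lab in {1/a^-,2/c^-,3/b^-,4/c^+,5/d^-,6/a^+,7/d^+,8/b^+}
 {\fill (\p,0) circle (.09); \node[below] at (\p,0) {\small$\lab$};}
\end{scope}
\end{tikzpicture}
\caption{A fork (left) and a tangle (right).}
\label{fig-configs}
\end{figure}

\begin{proposition}\label{prop-arcs}
An involution avoids $4231$ if and only if its diagram has no fork and no tangle.
\end{proposition}
\begin{proof}
Each arc $a$ has an upper entry $(a^-,a^+)$ and a lower entry $(a^+,a^-)$. In a fork, the upper entries of $a,c,d$ and the lower entry of $a$ form $4231$. In a tangle, the upper entries of $a,c$ and the lower entries of $d,b$ form $4231$.

Conversely, take a copy of $4231$. Its reflection in the diagonal is another copy, in which the `$2$' and the `$3$' keep their roles. So we may assume that the `$2$' and the `$3$' are both weakly above the diagonal, or that the `$2$' is above it and the `$3$' is below it. In the first case the arcs of the `$4$', `$2$', and `$3$' form a fork. In the second case the arc $a$ of the `$4$' covers the arc $c$ of the `$2$', and the arc $b$ of the `$1$' covers the arc $d$ of the `$3$'. The four values are then $b^-<c^+<d^-<a^+$.
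\end{proof}

Consider a finite row of points divided into consecutive, possibly empty, intervals $L_1,\dots,L_k$, which we call \emph{lines}. Join some disjoint pairs of points by arcs, each running from a line $L_j$ to the next line $L_{j+1}$. The remaining points are called \emph{marks}; they are not regarded as loops. The result is a \emph{marked staircase} if it has no fork, has no tangle, and satisfies the following condition.
\begin{itemize}
\item[(M)] If $a$ covers $c$, then no mark lies between $a^-$ and $c^-$, or between $c^+$ and $a^+$.
\end{itemize}
Nested arcs necessarily join the same two lines. Consequently, the four points $b^-,c^+,d^-,a^+$ of a tangle would have to lie in a single line.

The \emph{size} $|S|$ of a marked staircase $S$ is its number of points. Its \emph{profile} records $k$, the number of marks in each line, and the number of arcs between each two consecutive lines. A \emph{staircase} is a marked staircase with no marks. Staircases are the staircase-gridded permutations of Bevan, Brignall, Elvey Price, and Pantone~\cite{BBEP}, reflected and with their rows and columns laid end to end. Tangles correspond to the forbidden arch pattern of that paper.

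\begin{proposition}\label{prop-unmarked}
At most $\mu^{N/2}$ staircases of size $N$ have any given profile.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop-arcs}, a staircase is the diagram of a $4231$-avoiding involution. The entries of this involution with positions in odd-numbered lines form a member of $\Av_{N/2}(4231)$. Every arc has exactly one end in such a line, so this permutation and the profile determine the staircase. Now apply~\eqref{eq-fekete}.
\end{proof}

If $S$ and $T$ are marked staircases with $k$ lines, their \emph{product} $ST$ has as its $j$th line $L_j(S)$ followed by $L_j(T)$, and keeps the arcs of both. No arc of one factor covers an arc of the other. A point between the left ends, or between the right ends, of two nested arcs belongs to the same factor as those arcs. Hence any fork, tangle, or failure of (M) would lie in one factor, and so $ST$ is a marked staircase.

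\section{Counting Marked Staircases}
\label{sec-marked}

Our central observation is that Proposition~\ref{prop-unmarked} remains true when marks are allowed. We treat a mark as half of an arc, and join the marks of one long product to those of another. A small amount of padding shifts the two products against each other far enough to prevent tangles.

\begin{theorem}\label{thm-marked}
At most $\mu^{N/2}$ marked staircases of size $N$ have any given profile.
\end{theorem}
\begin{proof}
Let $X$ be the set of marked staircases with the given profile. Say that they have $k$ lines, with $h_j$ marks in the $j$th. Let $E$ have $k$ lines, no arcs, and $(k-j)h_j$ marks in its $j$th line. Choose any $S_1,\dots,S_m,T_1,\dots,T_m\in X$, and put
\[
S=E\,S_1S_2\cdots S_m\qquad\text{and}\qquad T=E\,T_m\cdots T_2T_1 .
\]
Add an empty line $L_0(S)$ to $S$ and an empty line $L_{k+1}(T)$ to $T$. Their product is then a marked staircase $V$ with lines
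\[
V_j=L_j(S)\,L_{j+1}(T)\qquad(0\le j\le k).
\]
For $1\le j\le k$, the sets $L_j(T)\subseteq V_{j-1}$ and $L_j(S)\subseteq V_j$ are adjacent in the row and have equally many marks. For every $r$, join the $r$th mark from the right in $L_j(T)$ to the $r$th mark from the left in $L_j(S)$. We call this a \emph{new} arc of \emph{rank} $r$, and call the arcs of $V$ \emph{old}. New arcs between the same two lines are nested. A new arc covers no old arc, because no old arc has both ends in $L_j(T)\cup L_j(S)$. The resulting diagram $U$ has no marks, and we claim that it is a staircase.

Suppose that $a,c,d$ is a fork in $U$. The arcs $c$ and $d$ are not both new, so $a$ is old. They are not both old, since $V$ has no fork. So $a$ covers an old arc and a new arc. The ends of the new arc are marks of $V$, so by (M) they lie between the ends of the old one. Thus $c$ and $d$ are nested, a contradiction.

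Now suppose that $a,b,c,d$ is a tangle, with $b^-<c^+<d^-<a^+$ in $V_j$. If $d$ is old, then so is $b$. Then $c^+$ is not a mark of $V$, by (M), so $c$ and $a$ are old too, and $V$ has a tangle. The same contradiction arises if $c$ is old. Hence $c$ and $d$ are new, say of ranks $r$ and $s$.

It follows that $c^+\in L_j(S)$ and $d^-\in L_{j+1}(T)$, and so $b^-\in L_j(S)$ and $a^+\in L_{j+1}(T)$. New arcs begin in $T$ and end in $S$. Therefore $b$ is an arc of some $S_p$, and $a$ is an arc of some $T_q$. Counting marks from the left in $S$ and from the right in $T$, we obtain
\begin{align*}
(k-j+p-1)h_j&<r\le qh_j&&\text{from $b^-<c^+$ and $a^-<c^-$,}\\
(q-1)h_{j+1}&<s\le(k-j-1+p)h_{j+1}&&\text{from $d^-<a^+$ and $d^+<b^+$.}
\end{align*}
The first row gives $q\ge k-j+p$ and the second gives $q<k-j+p$. This contradiction proves the claim.

The staircase $U$ has size $2mN+2|E|$, and its profile does not depend on our choices. Neither do the sets of points occupied by the individual factors, so $U$ determines every $S_i$ and $T_i$. Proposition~\ref{prop-unmarked} now gives
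\[
|X|^{2m}\le\mu^{mN+|E|}.
\]
Since $E$ does not depend on $m$, taking $2m$th roots and letting $m\to\infty$ completes the proof.
\end{proof}

The marked staircases that we extract from involutions may have exponentially many profiles, so we cannot simply sum this bound. Call a set $X$ of marked staircases with $k$ lines a \emph{code} if, for each $m$, a product of $m$ members of $X$ determines its sequence of factors. To show that $X$ is a code, it suffices to recover the lengths of the lines of the first factor from the product, since that factor can then be removed.

\begin{proposition}\label{prop-code}
A code whose members all have size $n$ has at most $\mu^{n/2}$ members.
\end{proposition}
\begin{proof}
Products of $m$ members of the code $X$ have size $mn$ and at most $(mn+1)^{2k}$ different profiles. By Theorem~\ref{thm-marked}, $|X|^m\le(mn+1)^{2k}\mu^{mn/2}$. Take $m$th roots and let $m\to\infty$.
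\end{proof}

\section{Involutions Avoiding $1324$}
\label{sec-1324}

Let $\pi\in\Av^I_n(1324)$ be skew indecomposable. We turn $\pi$ into a marked staircase of size $n$ by cutting $[1,n]$ into intervals, working outward from the middle.

Let $l_0$ be the first right end of an arc of $\pi$, and let $u_0$ be the last left end. Thus $\pi(l_0)\le l_0$ and $\pi(u_0)\ge u_0$. We have $l_0\le u_0$, since otherwise all left ends would precede all right ends and $\pi$ would be a skew sum. Define
\[
l_{r+1}=\min\pi([1,u_r])\qquad\text{and}\qquad u_{r+1}=\max\pi([l_r,n]).
\]
As $\pi$ is an involution,
\begin{equation}\label{eq-ends}
\pi(l_r)\le u_{r-1}\quad\text{and}\quad\pi(u_r)\ge l_{r-1}\qquad(r\ge1).
\end{equation}
We have $l_1\le\pi(l_0)\le l_0$ and $u_1\ge\pi(u_0)\ge u_0$. By induction, each interval $[l_r,u_r]$ is contained in the next. If it equals the next, then $\pi$ maps $[1,u_r]$ onto $[l_r,n]$, and skew indecomposability forces $[l_r,u_r]=[1,n]$. So $[1,n]$ is partitioned, from left to right, into the possibly empty intervals $J_{-n},\dots,J_n$, where
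\[
J_{-r}=[l_r,l_{r-1}),\qquad J_0=[l_0,u_0],\qquad J_r=(u_{r-1},u_r]\qquad(r\ge1).
\]

\begin{proposition}\label{prop-blocks}
This partition has the following properties.
\begin{enumerate}
\item[(a)] If $\pi$ has an entry in $J_i\times J_{i'}$, then $|i+i'|\le1$.
\item[(b)] Let $r\ge1$. If $J_r$ is nonempty then $\pi(u_r)\in J_{1-r}$, and if $J_{-r}$ is nonempty then $\pi(l_r)\in J_{r-1}$.
\end{enumerate}
Call an entry in $J_i\times J_{i'}$ \emph{high}, \emph{middle}, or \emph{low} according as $i+i'$ is $1$, $0$, or $-1$.
\begin{enumerate}
\item[(c)] Among the entries with positions in $J_i$, the high and middle entries together avoid $213$, the low and middle entries together avoid $132$, and the middle entries are increasing.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), by symmetry we may take the entry to be $(p,\pi(p))$ with $p\le\pi(p)$. Then $p\le u_0$ and $\pi(p)\ge l_0$, so $i\le0\le i'$. From $p\ge l_{-i}$ we get $\pi(p)\le u_{1-i}$, so $i'\le1-i$. From $\pi(p)\le u_{i'}$ we get $p\ge l_{i'+1}$, so $i\ge-i'-1$. Part (b) follows from (a) and~\eqref{eq-ends}.

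For (c), write $J_{\ge i}$ and $J_{\le i}$ for the evident unions of intervals. Let $r\ge0$. The entry $(\pi(l_r),l_r)$ is weakly southwest of every point of $J_{\ge r}\times J_{\ge-r}$, and the entry $(u_r,\pi(u_r))$ is weakly northeast of every point of $J_{\le r}\times J_{\le-r}$. This follows from~\eqref{eq-ends} if $r\ge1$, and from $\pi(l_0)\le l_0$ and $\pi(u_0)\ge u_0$ if $r=0$. Reflection in the diagonal gives such entries for $-r$ as well.

The high and middle entries in question lie in $J_{\ge i}\times J_{\ge-i}$, and the low and middle entries lie in $J_{\le i}\times J_{\le-i}$. An entry weakly southwest of a whole copy of $213$ or $21$ cannot belong to that copy, and neither can an entry weakly northeast of a whole copy of $132$ or $21$. So each pattern excluded in (c) would extend to $1324$.
\end{proof}

We now arrange the intervals as lines $L_{-n},\dots,L_n$, setting
\[
L_j=\begin{cases}J_j\text{ in its usual order}&\text{if $j$ is odd,}\\ J_{-j}\text{ in reverse order}&\text{if $j$ is even.}\end{cases}
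\]
Join $p$ to $\pi(p)$ if the entry $(p,\pi(p))$ is high or low, and make $p$ a mark if it is middle. Call the result $S(\pi)$. For odd $j$, high entries join their positions in $L_j$ to $L_{j-1}$ and low entries join them to $L_{j+1}$. For even $j$ it is the other way round. Exactly one of any two consecutive lines is reversed, so two arcs between them are nested if and only if the corresponding entries are increasing.

\begin{proposition}\label{prop-1324-staircase}
The diagram $S(\pi)$ is a marked staircase of size $n$, and it determines $\pi$.
\end{proposition}
\begin{proof}
Given a fork, consider the ends of its arcs in the odd-numbered line that they meet. If these are right ends, they are the positions of three high entries forming $213$. If they are left ends, they are the positions of three low entries forming $132$. Both contradict Proposition~\ref{prop-blocks}(c).

Given a tangle, consider its points $b^-,c^+,d^-,a^+$, which lie in one line. Whatever the parity of the line, in their usual order these are the positions of a low, a high, a low, and a high entry. The low pair and the high pair are both increasing, so the four entries form $1324$.

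A failure of (M) gives a middle entry lying horizontally between two increasing high entries, or between two increasing low entries, all with positions in one $J_i$. These form $213$ or $132$ respectively, again contradicting (c).

Finally, $S(\pi)$ determines the intervals $J_i$ and the high and low entries. By (c), the middle entries send the marks of $J_i$ to those of $J_{-i}$ in increasing order, so they are determined too.
\end{proof}

Fix $n$ and $|J_0|$. We claim that the corresponding marked staircases $S(\pi)$ form a code. By Proposition~\ref{prop-blocks}(b), a nonempty line $L_j$ finishes with a right end if $j>0$, and starts with a left end if $j<0$. Products inherit these properties. Write a product as $SR$, where $S$ is its first factor. We know where line $0$ divides between $S$ and $R$, and we proceed outward.
\begin{itemize}
\item For $j>0$, the line $L_j(S)$ finishes at the last right end of an arc leaving $L_{j-1}(S)$. It is empty if there is no such arc.
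\item For $j<0$, the line $L_j(R)$ starts at the first left end of an arc entering $L_{j+1}(R)$. It is empty if there is no such arc.
\end{itemize}
This proves the claim. There are $n$ possible values of $|J_0|$, so by Proposition~\ref{prop-code} at most $n\mu^{n/2}$ members of $\Av^I_n(1324)$ are skew indecomposable.

Inversion reverses the order of the skew components of a permutation and inverts each of them. Hence every involution has the form $\sigma\ominus\tau\ominus\sigma^{-1}$, where $\sigma$ may be empty and $\tau$ is empty or a skew indecomposable involution. For each of the at most $n$ possible lengths of $\sigma$, the previous paragraph and~\eqref{eq-fekete} leave at most $n\mu^{n/2}$ choices. Thus
\[
|\Av^I_n(1324)|\le n^2\mu^{n/2}.
\]
In the other direction we use the construction of~\cite{BHPV}. If $\sigma$ avoids $1324$, then so do the involutions $\sigma\ominus\sigma^{-1}$ and $\sigma\ominus1\ominus\sigma^{-1}$. So $|\Av^I_n(1324)|\ge|\Av_{\lfloor n/2\rfloor}(1324)|$, and Theorem~\ref{thm-main} follows for $1324$.

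\section{Involutions Avoiding $4231$}
\label{sec-4231}

Here the diagram of the involution is already free of forks and tangles, and we only have to cut it into lines.

\begin{proposition}\label{prop-4231-upper}
For all $n\ge1$ we have $|\Av^I_n(4231)|\le\mu^{n/2}$.
\end{proposition}
\begin{proof}
Given $\pi\in\Av^I_n(4231)$, divide $[1,n]$ into lines $L_1,\dots,L_n$ as follows. Let $L_1=\{1\}$. If some arc starts in $L_{j-1}$ and ends beyond it, then $L_j$ extends to the last right end of such an arc. Otherwise $L_j$ consists of the next point alone, or is empty if all $n$ points have been used.

Every arc is now either \emph{long}, joining consecutive lines, or \emph{short}, lying within one line. Erase the short arcs, including the loops, and keep their ends as marks. Call the result $S(\pi)$. For example, $5643127$ has nonempty lines $\{1\}$, $\{2,3,4,5\}$, $\{6\}$, $\{7\}$ and marks $3$, $4$, $7$.

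If a line has more than one point, then its last point is the right end of a long arc $e$, which covers every short arc in that line. Since there are no forks, these short arcs are pairwise nested. They can therefore be recovered from the marks, and so $S(\pi)$ determines $\pi$.

By Proposition~\ref{prop-arcs}, $S(\pi)$ has no fork or tangle. Suppose that (M) fails for long arcs $a$ and $c$ and an end of a short arc $f$. Let $e$ be the arc just described for the line containing $f$. There are four cases.
\begin{itemize}
\item If $a^-<f^-<c^-$, then $f^+<c^+$, so $a,f,c$ is a fork.
\item If $c^+<f^+<a^+$, then $c^-<f^-$, so $a,c,f$ is a fork.
\item If $a^-<f^+<c^-$, then $a^-<f^+<c^-<e^+$ gives a tangle.
\item If $c^+<f^-<a^+$, then $e^-<c^+<f^-<a^+$ gives a tangle.
\end{itemize}
None of these can occur in the diagram of $\pi$, so $S(\pi)$ is a marked staircase.

The rule defining $L_j$ refers only to $n$, the earlier lines, and the arcs leaving them. In a product, it therefore identifies the lines of the first factor one after another. So the marked staircases $S(\pi)$ form a code, and Proposition~\ref{prop-code} applies.
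\end{proof}

The involution $\sigma\ominus\sigma^{-1}$ usually contains $4231$, so the lower bound needs another construction. We unfold the greedy gridding of Bevan, Brignall, Elvey Price, and Pantone~\cite{BBEP}, repeating its definition because we need to know how each line begins.

\begin{proposition}\label{prop-4231-lower}
For all $n\ge1$ we have $|\Av_n(4231)|\le n\,|\Av^I_{2n}(4231)|$.
\end{proposition}
\begin{proof}
Let $\sigma\in\Av_n(4231)$ and set $p_0=v_0=0$. For $i\ge1$, choose $p_i\le n$ as large as possible so that the entries in $(0,p_i]\times(v_{i-1},n]$ avoid $312$. Then choose $v_i\le n$ as large as possible so that the entries in $(p_i,n]\times(0,v_i]$ avoid $231$.

If $p_i<n$, then a copy of $312$ with values above $v_{i-1}$ ends at position $p_i+1$. If $v_i<n$, then a copy of $231$ with positions beyond $p_i$ has largest value $v_i+1$. Neither copy can extend to $4231$, so
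\begin{equation}\label{eq-empty}
(p_i,n]\times(0,v_{i-1}]\quad\text{and}\quad(0,p_i]\times(v_i,n]\quad\text{contain no entries.}
\end{equation}
By~\eqref{eq-empty} and maximality, both sequences increase strictly until they reach $n$.

Let $L_{2i-1}$ be a copy of the positions $(p_{i-1},p_i]$, and let $L_{2i}$ be a copy of the values $(v_{i-1},v_i]$. Join the position of each entry to its value. By~\eqref{eq-empty}, every arc joins consecutive lines. A fork would be a copy of $312$ between $L_{2i-1}$ and $L_{2i}$, or of $231$ between $L_{2i}$ and $L_{2i+1}$, and both are excluded. In a tangle, $b^-<c^+<d^-<a^+$ would be four values of $\sigma$ and $a^-<c^-<d^+<b^+$ four positions, or vice versa. Either way the four entries would form $4231$. So the row $L_1L_2\cdots$ is the diagram of some $\pi\in\Av^I_{2n}(4231)$.

It remains to show that $\pi$ and $p_1$ determine the lines, and hence $\sigma$. Every nonempty $L_j$ with $j\ge3$ starts with a right end. Indeed, the entry at position $p_i+1$ is below the first entry of its copy of $312$, so by~\eqref{eq-empty} its value is at most $v_i$. Likewise, the entry of value $v_i+1$ is to the left of the last entry of its copy of $231$, so its position is at most $p_{i+1}$. Thus, for $j\ge2$, the line $L_j$ stops just before the first right end of an arc which starts after $L_{j-1}$. If there is no such arc, $L_j$ takes all the remaining points.
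\end{proof}

Appending a fixed point shows that $|\Av^I_{2n+1}(4231)|\ge|\Av^I_{2n}(4231)|$. Propositions~\ref{prop-4231-upper} and~\ref{prop-4231-lower} therefore complete the proof of Theorem~\ref{thm-main}.

\section{Permutations Avoiding $1324$ Revisited}
\label{sec-lower}

Read backward, Theorem~\ref{thm-marked} turns any large family of marked staircases into a lower bound on $\mu$. We build such a family one line at a time. The ideas of interleaving whole indecomposable components and of giving extremal entries more freedom come from Bevan~\cite{Bevan} and from~\cite{BBEP}, and were developed further by Norton~\cite{Norton}. The main new ingredient is that we may also use marks.

The arcs between two consecutive lines are described by a permutation $\phi$, which joins the $i$th left end to the $\phi(i)$th right end. There is no fork precisely when $\phi$ avoids $312$. We call a sum indecomposable $312$-avoider a \emph{tree}. Every $312$-avoider is uniquely a sum of trees, and nested arcs belong to the same tree. A tree must end with its least entry, so the trees are the permutations
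\[
\tau=(\tau_1\oplus\cdots\oplus\tau_d)\ominus1,
\]
where $d\ge0$ and $\tau_1,\dots,\tau_d$ are trees. Their generating function satisfies $C=z/(1-C)$, so $C(z)=(1-\sqrt{1-4z})/2$.

The \emph{hinges} of $\tau$ are the numbers $i=1+|\tau_1|+\cdots+|\tau_e|$ for $1\le e<d$. For a hinge $i$, the entry at position $i$ and the entry of value $i$ are both left-to-right maxima. So neither the $i$th left end nor the $i$th right end of $\tau$ belongs to a covered arc.

A line is specified by the permutation $\phi$ of its incoming arcs, the permutation $\phi'$ of its outgoing arcs, and a word. The word has a letter $\inn$ for each right end, a letter $\out$ for each left end, and a third letter for each mark. A tangle in the line requires a subsequence $\out\inn\out\inn$, drawn from one outgoing tree and one incoming tree, whose middle two letters belong to covered arcs.

We build lines out of three kinds of \emph{pieces}.
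\begin{enumerate}
\item A single mark.
\item A tree $\tau$, the \emph{host}, together with trees $\gamma_1,\dots,\gamma_t$, the \emph{guests}, where $t\ge0$. Either the host is incoming and the guests are outgoing, or the reverse. The guests are inserted, in order, among the letters of the host. Each guest is either placed whole in one of the $|\tau|-1$ gaps between these letters, or is split into two nonempty parts placed immediately before and after the $i$th letter, for a hinge $i$. A gap may take any number of guests, and a hinge at most one.
\item A piece of the second kind, with $t\ge1$ and no split guest, altered as follows. If the host is incoming, move a nonempty proper suffix of the letters of $\gamma_t$ to the end of the piece. If the host is outgoing, move a nonempty proper prefix of the letters of $\gamma_1$ to the beginning.
\end{enumerate}

No piece contains a tangle. A whole guest cannot form $\out\inn\out\inn$ with its host. A split guest can do so only with the hinge as one of the middle letters. An altered guest and its host form four runs in the order $\inn,\out,\inn,\out$, and so have no subsequence $\out\inn\out\inn$.

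We concatenate pieces by concatenating their words and summing their incoming and their outgoing permutations. The resulting line has no tangle and satisfies (M). It also determines its pieces, because the boundaries between pieces are exactly the places where the line can be cut without splitting a tree.

Fix $x>0$, and let $P(\phi,\phi')$ be the sum of $x^{\text{number of letters}}$ over the distinct pieces with incoming permutation $\phi$ and outgoing permutation $\phi'$. This matrix is not symmetric, so we pass to geometric means, a standard way to bound a spectral radius from below (see Schwenk~\cite{Schwenk}).

\begin{proposition}\label{prop-rayleigh}
Let $\psi$ be a nonnegative function on trees with $\sum_\tau\psi(\tau)^2\le1$. Extend it multiplicatively to sums of trees, with value $1$ on the empty permutation. If $x\le\mu^{-1/2}$, then
\[
\Lambda:=\sum_{\phi,\phi'}\psi(\phi)\psi(\phi')\sqrt{P(\phi,\phi')P(\phi',\phi)}\le1 .
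\]
\end{proposition}
\begin{proof}
Fix $\ell\ge1$, discard the pieces with $|\phi|+|\phi'|>\ell$, and let $\Lambda_\ell$ be the corresponding partial sum. It suffices to show that $\Lambda_\ell\le1$.

Let $m\ge1$ and $N=m\ell$. Define a matrix $M$, indexed by the $312$-avoiders of length at most $N$, in the same way as $P$ but using concatenations of exactly $m$ pieces. Thus
\[
M(\phi,\phi')=\sum\prod_{i=1}^mP(\phi_i,\phi_i'),
\]
summed over the decompositions $\phi=\phi_1\oplus\cdots\oplus\phi_m$ and $\phi'=\phi_1'\oplus\cdots\oplus\phi_m'$ into possibly empty parts with $|\phi_i|+|\phi_i'|\le\ell$. Let $K(\phi,\phi')=\sqrt{M(\phi,\phi')M(\phi',\phi)}$. By the Cauchy--Schwarz inequality,
\[
K(\phi,\phi')\ge\sum\prod_{i=1}^m\sqrt{P(\phi_i,\phi_i')P(\phi_i',\phi_i)},
\]
and so $\psi^{\mathsf T}K\psi\ge\Lambda_\ell^m$. On this index set $\psi^{\mathsf T}\psi\le N+1$, because the sums of any fixed number of trees contribute at most $1$. As $K$ is symmetric, its largest eigenvalue $\lambda$ is at least $\Lambda_\ell^m/(N+1)$.

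The entries of the nonnegative matrix $K^k$ sum to at least $\lambda^k$. The weight of a walk $\phi_0,\dots,\phi_k$ under $K$ is the geometric mean of the weights under $M$ of that walk and its reverse, so it is at most their average. Hence the entries of $M^k$ also sum to at least $\lambda^k$.

This last sum counts sequences of $k$ lines in which the outgoing permutation of each line is the incoming permutation of the next. Add a first line holding the missing left ends and a last line holding the missing right ends. We obtain distinct marked staircases $S$ with $k+2$ lines, each of at most $N$ points, and $\sum_Sx^{|S|}\ge x^{2N}\lambda^k$. They have at most $(N+1)^{2k+3}$ profiles, and by Theorem~\ref{thm-marked} each profile contributes at most $1$ to this sum. Letting $k\to\infty$ gives $\lambda\le(N+1)^2$. Thus $\Lambda_\ell^m\le(m\ell+1)^3$ for every $m$, and so $\Lambda_\ell\le1$.
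\end{proof}

For example, if $\psi$ is $1$ on the one-point tree and $0$ on all other trees, then $\Lambda=3x$, and we recover $\mu\ge9$.

In general, put $w(\tau)=\psi(\tau)x^{|\tau|}$, let $h(\tau)$ be the number of hinges of $\tau$, and define
\[
A=\sum_\tau w(\tau),\qquad B=\sum_\tau(|\tau|-1)w(\tau),\qquad R=\sum_\tau\sqrt{|\tau|}\,w(\tau),
\]
\[
H(u)=\sum_\tau\frac{w(\tau)\,u^{h(\tau)}}{(1-A)^{|\tau|-1}} .
\]
For our choice of $w$ these sums will converge and $0<A<1$. We claim that
\begin{equation}\label{eq-lambda}
\Lambda\ge x+2H(1+B)+B^2+2\left(\frac{R^2}{A^2}-1\right)\bigl(H(1)-A-AB\bigr).
\end{equation}

The mark contributes $x$. For a given host and sequence of guests, the number $g$ of pieces of the second kind does not depend on whether the host is incoming or outgoing. When we sum over the guests, each gap contributes $1/(1-A)$ and each hinge contributes $1+B$. So these pieces account for $2H(1+B)$.

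It remains to find what the third kind adds. When $t=1$, the two alterations produce the same pieces, and there are $(|\tau|-1)(|\gamma_1|-1)$ of them for a given incoming tree and outgoing tree. This number is symmetric in the two trees, so these pieces add $B^2$.

When $t\ge2$, the host is the only tree on its side. Let $g_0$ of the $g$ placements have no split guest. There are then $g-g_0+g_0|\gamma_t|$ pieces if the host is incoming, and $g-g_0+g_0|\gamma_1|$ if it is outgoing. By the Cauchy--Schwarz inequality, the geometric mean of these numbers is at least
\[
g+g_0\left(\sqrt{|\gamma_1||\gamma_t|}-1\right).
\]
The number $g_0$ depends only on $|\tau|$ and $t$, so the weighted sum of the excess over all choices of $t$ guests is $g_0A^t(R^2/A^2-1)$. Finally,
\[
\sum_{t\ge2}g_0A^t=(1-A)^{-(|\tau|-1)}-1-(|\tau|-1)A .
\]
Summing over hosts on both sides gives the last term of~\eqref{eq-lambda}.

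\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Take $w(\tau)=\kappa z^{|\tau|}$, where
\[
x=0.2988,\qquad\kappa=1.979,\qquad c=0.154,\qquad z=c(1-c)=0.130284 .
\]
The function $C$ is increasing, and $C(s(1-s))=s$ for $0\le s\le1/2$. Since $z^2/x^2<0.19012<0.2553\cdot0.7447$, we have
\[
\sum_\tau\psi(\tau)^2=\kappa^2C(z^2/x^2)<0.2553\,\kappa^2<1,
\]
as Proposition~\ref{prop-rayleigh} requires. Next,
\[
A=\kappa c=0.304766\qquad\text{and}\qquad B=\kappa\bigl(zC'(z)-c\bigr)=\frac{\kappa c^2}{1-2c}\in(0.0678,\,0.0679).
\]
There are $1$, $1$, and $2$ trees of lengths $1$, $2$, and $3$, so
\[
\frac RA\ge\frac{z+\sqrt2\,z^2+2\sqrt3\,z^3+2(c-z-z^2-2z^3)}{c}>1.08 .
\]
Let $c_1=C(z/(1-A))$. As $z/(1-A)=0.18739\ldots>0.2497\cdot0.7503$, we have $c_1>0.2497$. The recursive description of trees gives
\[
H(u)=\kappa z\left(1+\frac{c_1}{1-uc_1}\right).
\]
Hence $H(1)>0.3436$ and $H(1+B)>0.3456$, and also $H(1)-A-AB>0.0181$. Substituting into~\eqref{eq-lambda},
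\[
\Lambda>0.2988+0.6912+0.0045+2(0.1664)(0.0181)>1.0005 .
\]
By Proposition~\ref{prop-rayleigh} we must have $x>\mu^{-1/2}$. Therefore $\mu>0.2988^{-2}>11.2$.
\end{proof}

\section{Concluding Remarks}

For a single pattern of length $4$ there were three unknown growth rates, one for permutations and two for involutions. Theorem~\ref{thm-main} reduces them to the one constant $\mu$, which we have not determined. The pieces in Section~\ref{sec-lower} were chosen so that the calculation could be checked by hand. The proof of Proposition~\ref{prop-rayleigh} applies equally to all tangle-free, mark-free pieces which cannot be cut without splitting a tree, and we expect that a computation with more of them would improve on $11.2$.

Our methods do not identify the subexponential factors in the counting sequences. In particular, we have not settled the stretched-exponential asymptotics conjectured by Bean, Guttmann, and Pantone, nor their conjecture~\cite[Conjecture 8]{BGP} that $|\Av^I_n(4231)|\ge|\Av^I_n(1324)|$ for every $n$. Theorem~\ref{thm-main} shows that the ratio of these two numbers is $e^{o(n)}$, so that inequality cannot be explained by growth rates.

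\begin{thebibliography}{99}
\small

\bibitem{Arratia}
R.~Arratia, On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern, \emph{Electron. J. Combin.} 6 (1999), Note 1.

\bibitem{BGP}
C.~Bean, A.~J.~Guttmann, and J.~Pantone, Enumerating pattern-avoiding involutions using Combinatorial Exploration, arXiv:2609.04352 (2026).

\bibitem{Bevan}
D.~Bevan, Permutations avoiding 1324 and patterns in {\L}ukasiewicz paths, \emph{J. London Math. Soc.} 92 (2015), 105--122.

\bibitem{BBEP}
D.~Bevan, R.~Brignall, A.~Elvey Price, and J.~Pantone, A structural characterisation of Av(1324) and new bounds on its growth rate, \emph{European J. Combin.} 88 (2020), 103115.

\bibitem{BHPV}
M.~B\'ona, C.~Homberger, J.~Pantone, and V.~Vatter, Pattern-avoiding involutions: exact and asymptotic enumeration, \emph{Australas. J. Combin.} 64 (2016), 88--119; arXiv:1310.7003.

\bibitem{Brignall}
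R.~Brignall, Shuffle automata and the growth of 1324-avoiding permutations, arXiv:2610.02535 (2026).

\bibitem{BHV}
R.~Brignall, S.~Huczynska, and V.~Vatter, Simple permutations and algebraic generating functions, \emph{J. Combin. Theory Ser. A} 115 (2008), 423--441.

\bibitem{CGZ}
A.~R.~Conway, A.~J.~Guttmann, and P.~Zinn-Justin, 1324-avoiding permutations revisited, \emph{Adv. in Appl. Math.} 96 (2018), 312--333.

\bibitem{Jaggard}
A.~D.~Jaggard, Prefix exchanging and pattern avoidance by involutions, \emph{Electron. J. Combin.} 9(2) (2003), Research Paper 16.

\bibitem{Lugo}
M.~Lugo, The cycle structure of compositions of random involutions, arXiv:0911.3604 (2009).

\bibitem{MT}
A.~Marcus and G.~Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{Norton}
C.~C.~Norton, A new lower bound for the growth rate of Av(1324), arXiv:2608.20292, version of September 2026. (This version withdraws the larger values announced in versions 1 and 2.)

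\bibitem{Regev}
A.~Regev, Asymptotic values for degrees associated with strips of Young diagrams, \emph{Adv. in Math.} 41 (1981), 115--136.

\bibitem{Schwenk}
A.~J.~Schwenk, Tight bounds on the spectral radius of asymmetric nonnegative matrices, \emph{Linear Algebra Appl.} 75 (1986), 257--265.

\bibitem{SS}
R.~Simion and F.~W.~Schmidt, Restricted permutations, \emph{European J. Combin.} 6 (1985), 383--406.

\end{thebibliography}

\end{document}
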